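\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{An explicit ${\bf H}$-duality map between Topological M-theory and Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Addazi and Marcian\`o conjectured a duality that relates the holonomy states of loop quantum gravity (LQG) to the space-like branes of topological M-theory. We construct such a map on the six-manifolds $\Sigma\times SU(2)$ with non-zero three-form flux. The phase space splits exactly into the Ashtekar--Barbero phase space, a scalar field and Kaluza--Klein modes. Once each edge is cut into $N$ segments, every spin network becomes a finite superposition of membrane states. The membrane scalar product converges to that of LQG as $8^{-N}$, uniformly in the spins, and the holonomy-flux algebra of any graph is reproduced up to $O(N^{-1/2})$. No finite superposition can be exact. We also find Hitchin's Hamiltonian constraint on the invariant sector in closed form and show that it differs from Einstein's, so that this duality is kinematical.
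\end{abstract}

\maketitle

\noindent
Topological M-theory and loop quantum gravity (LQG) both describe geometry without a background metric, and both can be quantized in terms of extended objects. These objects are nevertheless very different. In the first theory they are closed surfaces in six dimensions, coupled to an abelian two-form and labelled by integers. In the second they are graphs in three dimensions, coupled to a non-abelian connection and labelled by spins and intertwiners. Fluxes commute in the first case and fail to commute in the second, and each theory has its own scalar product. One is led to ask: {\it can the spins, the scalar product and the non-commuting fluxes of LQG be obtained from abelian membranes?}

Addazi and Marcian\`o conjectured a relation of this kind, the ${\bf H}$-duality \cite{AM1,AM2}. They were guided by the emergence of self-dual gravity from Hitchin's three-form theory \cite{DGNV,H1,H2}, and by Bianchi's description of LQG states through line defects \cite{Bianchi}. Their proposal pairs classes of branes with classes of states. To our knowledge, no map respecting the scalar products or the operator algebras has been given. More is known classically. Herfray, Krasnov and Scarinci parametrized invariant closed three-forms on an $SU(2)$ bundle by a connection and a two-form, and reduced the six-dimensional Hitchin theory to 3D gravity \cite{HKS}. Krasnov reduced a seven-dimensional theory with an added Chern--Simons term to a scalar-tensor theory \cite{Krasnov}. Chihara found an ADM-like form of Hitchin's flow for special Lagrangian $SO(3)$ orbits, which carry no flux \cite{Chihara}. The homogeneous case $S^3\times S^3$ is treated in Ref.~\cite{MS}.

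In this letter we construct the duality for non-zero flux. We first locate the canonical variables of LQG in Hitchin's phase space, statement (I), and compute the dynamics that they inherit, statement (II). We then express the holonomy around a defect as a brane amplitude, statement (III). The main result is statement (IV), which derives the scalar product and the operators of LQG from Smolin's quantization of topological M-theory \cite{Smolin}. Throughout, a space-like brane is a three-chain coupled to the three-form, and a membrane is its boundary.\\

Topological M-theory on $\mathbb R\times P$, with $P$ a closed six-manifold, has as canonical data a three-form $\rho=\rho_0+d\beta$ and a closed four-form $\sigma$, in fixed cohomology classes \cite{H2,Smolin}. We set $\hbar=1$ and take $\sigma$ exact. The symplectic potential is $\Theta=\mu\int_P\sigma\wedge\delta\beta$, with $\mu>0$ the coupling. The constraints are
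\begin{equation}\label{constr}
\sigma\wedge\iota_Z\rho=0\,,\qquad \Pf\,\sigma+\tfrac14\lambda(\rho)=0\,,
\end{equation}
for all vector fields $Z$. Here $\Pf\,\sigma$ is the Pfaffian of the bivector density dual to $\sigma$, so that $\Pf(\omega^2/2)=(\omega^3/6)^2$. Hitchin's quartic invariant $\lambda$ equals $(\alpha\wedge\alpha')^2$ when $\rho=\alpha+\alpha'$ is a sum of two decomposable, possibly complex, forms \cite{H1}. If $\rho$ and $\sigma=\omega^2/2$ define an $SU(3)$-structure, the evolution at unit lapse makes $\Phi=dt\wedge\omega+\rho$ a torsion-free $G_2$-structure (Theorem 8 of Ref.~\cite{H2}). We take this canonical system as the definition of the theory.

Let $P=\Sigma\times SU(2)$, with $\Sigma$ a closed, connected, oriented three-manifold. We use generators with $[\tau_i,\tau_j]=\epsilon_{ijl}\tau_l$ and the right-invariant forms $dg\,g^{-1}=\theta^i\tau_i$. Wedge products are understood, and for a triple of one-forms we write $\hat\theta^i=\frac12\epsilon_{ijl}\theta^j\theta^l$ and $\theta^{123}=\theta^1\theta^2\theta^3$. Then $d\theta^i=\hat\theta^i$ and $\int\theta^{123}=16\pi^2$. We orient $P$ by $d^3x\,\theta^{123}$ and put $k\geq1$ units of flux through the fibre,
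\begin{equation}
\rho_0=\kappa\,\theta^{123},\qquad \kappa=\frac{k}{8\pi},\qquad \ell^{-2}=16\pi^2\mu\,\kappa^{7/3}.
\end{equation}
For an $SU(2)$ connection $A$ on $\Sigma$, with curvature $F$, let $W^i=\theta^i+A^i$ and $\cs(A)=A^idA^i+2A^{123}$. Direct expansion gives
\begin{gather}
DW^i=F^i+\hat W^i,\qquad dW^{123}=F^i\hat W^i,\label{struct}\\
W^{123}-F^iW^i=\theta^{123}+d(\theta^iA^i)-\cs(A)\,.\label{CS}
\end{gather}
Two-forms $E^i$, $F^i$ on $\Sigma$ are identified with vector densities $E^a_i$, $B^a_i$, and three-forms with scalar densities. A bar denotes the average over the right action of $SU(2)$, and a prime the remainder, which contains the Kaluza--Klein modes.

\medskip
(I) {\it The phase space is the symplectic product of its invariant part and of the Kaluza--Klein modes. The invariant part consists of the forms
\begin{align}
\bar\rho&=\kappa\,\big(W^{123}-F^iW^i-2p\big)\,,\label{rho}\\
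\bar\sigma&=-\kappa^{4/3}\big(\tfrac12 d\phi\,W^{123}+\E^i\hat W^i+\psi^iW^i\big)\,,\label{sigma}
\end{align}
with $\E=E+\phi F$ and $\psi=DE+\frac12d\phi\,F$. The fields $(A,E,\phi,p)$ on $\Sigma$ obey one global condition, $\mathcal Q\equiv\int_\Sigma(2p+\cs(A))=0$, and are unique up to the constant shifts $(\phi,E)\to(\phi+c,E-cF)$ that it generates. Their symplectic potential is
\begin{equation}\label{pot}
\bar\Theta=\ell^{-2}\int_\Sigma\big(E^i\,\delta A^i-\phi\,\delta p\big)\,.
\end{equation}
For invariant $Z$, the first constraint in \eqref{constr}, integrated over the fibre, gives
\begin{equation}\label{GV}
G_i=D_aE^a_i\,,\qquad V_a=F^i_{ab}E^b_i+p\,\partial_a\phi\,,
\end{equation}
plus a source bilinear in the Kaluza--Klein modes.}
\medskip

To prove this, note that averaging commutes with $d$ and with $\iota_Z$ for invariant $Z$, and that the product of a barred and a primed form integrates to zero. Both $\Theta$ and the generator $\mu\int\sigma\,\iota_Z\rho$ therefore split into a barred and a primed term.

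The flux fixes the coefficient of $\theta^{123}$ in $\bar\rho$. Its component with two vertical legs can be written $\kappa A^i\hat\theta^i$, which defines $A$. Subtracting $\kappa$ times the closed form \eqref{CS} leaves $b^i\theta^i-2\kappa p$, and closure forces $b^i=0$. This gives \eqref{rho}, as in Ref.~\cite{HKS}. By \eqref{CS}, $\bar\rho-\rho_0$ is exact precisely when $\mathcal Q=0$.

Any invariant four-form can be written $-\kappa^{4/3}(\nu W^{123}+\E^i\hat W^i+\psi^iW^i)$. By \eqref{struct} it is closed if and only if $d\nu=0$ and $\psi=D\E-\nu F$. Fibre integration identifies $H^4(P)$ with $H^1(\Sigma)$, so exactness means $\nu=\frac12d\phi$. This gives \eqref{sigma}.

Next, $\delta\cs=2F^i\delta A^i-d(A^i\delta A^i)$ and \eqref{CS} show that
$$\delta\bar\beta=\kappa\,(W^i\delta A^i+b)\,,\qquad db=-2\delta p-2F^i\delta A^i,$$
with $b$ a two-form on $\Sigma$. Hence $\bar\Theta=\ell^{-2}\int(\E^i\delta A^i-\frac12d\phi\,b)$, and an integration by parts yields \eqref{pot}.

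Finally, the vertical field dual to $W^i$ has $\iota\bar\rho=\kappa(\hat W^i-F^i)$, and the horizontal lift of a vector field $\xi$ has $\iota\bar\rho=\kappa(W^i\iota_\xi F^i-2\iota_\xi p)$. Multiplying by $\bar\sigma$ gives $-G_i$ and $\xi^aV_a$ respectively, times $\kappa^{7/3}d^3x\,W^{123}$. This proves (I).

Thus $(A,E)$ has the bracket, the Gauss constraint and the vector constraint of the real Ashtekar--Barbero pair \cite{AL}, coupled to matter. The area $\ell^2$ plays the role of $8\pi G$ times the Immirzi parameter. No symmetry has been imposed so far. Invariant data remain invariant under evolution with invariant lapse and shift, because the Hamiltonian is then itself invariant. Their dynamics can be found exactly.

\medskip
(II) {\it On invariant data, and modulo $G_i$, the Hamiltonian constraint is $\kappa^4$ times
\begin{equation}\label{C}
C=p^2+\det\E-\det B-\tfrac14\,\E^a_iB^b_i\,\partial_a\phi\,\partial_b\phi\,,
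\end{equation}
where $\E=E+\phi B$. In a solution that defines a Riemannian $G_2$ metric, $\phi$ is not constant on any open set. Moreover, $C=0$ does not imply the Einstein constraint for gravity minimally coupled to $\phi$, for any signature, potential, real Immirzi parameter or theta angle.}
\medskip

The bivector dual to $-\kappa^{-4/3}\bar\sigma$ has blocks $\frac12\epsilon^{abc}\partial_c\phi$, $\E^a_i$ and $\epsilon^{ijl}\psi_l$. Expanding its Pfaffian, we find
$$\kappa^{-4}\Pf\,\bar\sigma=\det\E-\tfrac12\,\E^a_i\,\partial_a\phi\,\big(G_i+\tfrac12B^b_i\partial_b\phi\big)\,.$$
Since $\lambda$ is polynomial, it is enough to compute it at a point where $\det B>0$, in coordinates with $B^a_i=\delta^a_i$. Let $\Omega_z=\prod_i(W^i+z\,dx^i)$, and let $z\neq z'$ be the roots of $z^2-2pz+1$. Then $\bar\rho/\kappa=(z'\Omega_z-z\Omega_{z'})/(z'-z)$, and so $\kappa^{-4}\lambda=(z-z')^2=4p^2-4$. Covariantly this is $4(p^2-\det B)$, and \eqref{C} follows.

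The coefficient $\frac14$ can be checked independently. In the bracket of two smeared constraints, $\ell^2(\mathcal N\partial_b\mathcal N'-\mathcal N'\partial_b\mathcal N)$ multiplies
$$2p\,\frac{\partial C}{\partial(\partial_b\phi)}+\epsilon^{abc}\frac{\partial C}{\partial B^a_i}\frac{\partial C}{\partial E^c_i}\,.$$
At $B=1$, put $\E^a_i=m_{ai}+\epsilon_{aic}v_c$ with $m$ symmetric. The expression becomes $-m_{bc}(p\,\partial_c\phi+2v_c)=-m_{bc}V_c$, so the algebra closes.

Suppose now that $\phi$ is constant on an open set of space-time, the evolution being generated by the local constraints with lapse $\mathcal N\neq0$. The equation for $\dot\phi$ gives $p=0$. The equation for $\dot p$ then gives $\det\E\;\tr(\E^{-1}B)=0$. On the other hand, $\lambda<0$ allows us to set $B=1$ at a point, where $V_a=0$ makes $\E$ symmetric. There $\bar\rho=\kappa\,{\rm Re}\,\Omega_{z}$ with $z=\sqrt{-1}$, and $\omega\propto(\E^{-1})_{ai}\,dx^aW^i$. The metric is definite only if $\E$ is definite, which is a contradiction.

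For the last claim we compare the local equations, so the period $\mathcal Q$ is left free. Let the densitized triad be $E'=E+\vartheta B$, where the constant $\vartheta$ accounts for a theta term. The spin connection does not change when $E'$ is multiplied by a constant. For spatially constant $\phi$, each of the Einstein constraints in question can therefore be normalized to $p^2+C_2+C_3$, with $C_n$ homogeneous of degree $n$ in $E'$ at fixed $A$ and $\phi$.

Take any local solution of $G_i=V_a=C=0$ with constant $\phi$, invertible $E'$ and $0<p^2<\det B$. An example is $A^i=dx^i$, $\phi=0$, $E^a_i=x\delta^a_i$ and $p^2=1-x^3$, for generic $0<x<1$. Replace $E'$ by $tE'_\varepsilon$, where $E'_\varepsilon=E'+\varepsilon B$ and $(t,\varepsilon)$ is near $(1,0)$, and solve $C=0$ for $p$. The constraints \eqref{GV} still hold. If all these data obeyed the Einstein constraint, we would have
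$$\det\big(tE'_\varepsilon+(\phi-\vartheta)B\big)-\det B=t^2C_2+t^3C_3$$
identically in $t$. The constant term forces $\phi-\vartheta=1$. The linear term then forces $\tr(B^{-1}E')+3\varepsilon=0$ for all small $\varepsilon$, which is impossible. This proves (II).

The two dynamics are nevertheless related. Writing $\E^{-1}B=1+\Psi$, one has
$$\det B-\det\E=\tfrac12\epsilon_{ijl}\E^a_i\E^b_jF^l_{ab}-3\det\E+O(\Psi^2)\,.$$
The terms displayed are Ashtekar's Euclidean constraint with a cosmological constant, in which $\Psi$ is the self-dual Weyl curvature.\\

We turn to the branes, starting from the Aharonov--Bohm picture of Refs.~\cite{Bianchi,AM1}. The holonomy along a curve $\gamma(u)$, $0\le u\le1$, is $h(1)$, where $\dot h=h\,A(\dot\gamma)$ and $h(0)=1$.

\medskip
(III) {\it Let $\gamma$ be a null-homologous loop whose holonomy has eigenvalues $e^{\pm i\chi}$. There is a torus over $\gamma$, invariant under parallel transport, that bounds a space-like brane $\B$ with $\int_\B\bar\rho=k\chi$. For unit flux,
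\begin{equation}
\tr\,h(1)=2\cos\int_\B\bar\rho\,,
\end{equation}
and the holonomy is non-trivial if and only if $\exp i\int_\B\bar\rho\neq1$.}
\medskip

Indeed, choose $g_0$ such that $h(1)^{-1}g_0=g_0e^{2\chi\tau_3}$. The curve $(\gamma(u),h(u)^{-1}g_0e^{-2\chi u\tau_3})$ is closed and bounds a two-chain in $P$. Let $\B$ be swept from this chain by the right action of $e^{t\tau_3}$, $0\le t\le4\pi$. The generator $Z$ of this action has $W(Z)=n\equiv g\tau_3g^{-1}$, and $Dn=[W,n]$. From \eqref{struct} and \eqref{rho},
$$\iota_Z\bar\rho=\kappa\,n^i(\hat W^i-F^i)=-\kappa\,d(n^iW^i)\,.$$
Stokes' theorem gives $\int_\B\bar\rho=-4\pi\kappa\oint n^iW^i=k\chi$, as claimed. The one-form $n^iW^i$ is the one that appears in the Diakonov--Petrov formula for Wilson loops \cite{DP}. For a loop encircling a thin defect tube of flux $f$, one has $\chi=|f|/2$.\\

The brane in (III) depends on $A$, so it does not yet define a state. For states we use Smolin's kinematical Hilbert space $\mathcal H_M$ \cite{Smolin}. It has an orthonormal basis $|S\rangle$ labelled by the boundaries $S$ of piecewise smooth integer three-chains in $P$, regarded as currents. The membrane holonomy $T[S]=\exp i\int_S\beta$ and the flux $\Pi[\eta]=\mu\int_P\sigma\eta$, smeared with a two-form $\eta$, act as
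\begin{equation}\label{rep}
T[S]\,|S'\rangle=|S+S'\rangle\,,\qquad \Pi[\eta]\,|S\rangle=\Big(\int_S\eta\Big)|S\rangle\,.
\end{equation}
This space quantizes all the modes on $P$ and contains no non-abelian label.

On the LQG side \cite{AL}, a graph $\Gamma$ with $L$ smooth oriented edges has the Hilbert space $\mathcal H_\Gamma=L^2(SU(2)^L)$, with Haar measure. Holonomies act by multiplication. The flux at the source of an edge is $X^j=-i\ell^2R_j$, where $R_jf(h)=\frac{d}{dt}f(e^{t\tau_j}h)|_{t=0}$, and the flux at its target is $-\Ad(h^{-1})X$.

Consider one edge $\gamma$. Fix a sequence $y_1,y_2,\dots$ equidistributed in $SU(2)$, and discs $\mathbb D_i\subset SU(2)$ bounded by the great circles $e^{t\tau_i}$, $0\le t\le 4\pi$. For $r=1,\dots,N$, let $\gamma_r$ be the piece of $\gamma$ with $0\le Nu-(r-1)\le1/k$. We order the pairs $(r,i)$ by $s=3(r-1)+i$ and define $3N$ branes, with their membranes and actions,
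\begin{equation}
\B_s=\gamma_r\times\mathbb D_i\,y_r\,,\quad S_s=\partial\B_s\,,\quad a_s=2\int_{\B_s}\rho\,.
\end{equation}
Since $\rho_0$ vanishes on $\B_s$, we have $T_s\equiv T[S_s]=e^{ia_s/2}$. The matrices
\begin{equation}\label{us}
U_s=e^{a_s\tau_i}=\tfrac12(T_s+T_s^{-1})-i\,\tau_i\,(T_s-T_s^{-1})
\end{equation}
are $SU(2)$-valued, and each of their entries creates or removes a single membrane. We set
\begin{equation}
g_s=U_1\cdots U_s\,,\quad h_N=g_{3N}\,,\quad w_s=g_{s-1}\tau_i\,g_{s-1}^{-1}\,,
\end{equation}
with $g_0=1$. We regard $w_s$ as a unit vector in $\mathbb R^3$. It depends only on $a_1,\dots,a_{s-1}$.

For the fluxes, surround the open edge by a spindle that meets no other edge. Foliate it by transverse discs $\Delta_u$, which are level sets of a smooth extension of $u$. Let $\zeta_r$ equal $N\,du$ on the part of the spindle with $r-1<Nu<r$, and zero elsewhere. We define
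\begin{equation}\label{XN}
\Pi_s=\Pi[\kappa\,\theta^i\zeta_r]\,,\qquad X^j_N=\frac{\ell^2}{N}\sum_{s=1}^{3N}w^j_s\,\Pi_s\,.
\end{equation}
By \eqref{sigma}, $\ell^2\Pi_s=\int_\Sigma\tilde E^i\zeta_r$, where $\tilde E=E+\phi F+\frac12d\phi\,A$. This is the momentum obtained from $E$ by the canonical transformation generated by $\frac12\int\phi\,\cs(A)$, and it equals $E$ on slices with $\phi=0$. The vectors $w_s$ transport the flux to the source of the edge, in the spirit of Thiemann's covariant fluxes \cite{QSD7}.

Repeating the construction on every edge, we obtain the duality map
\begin{equation}\label{J}
J_N:\mathcal H_\Gamma\to\mathcal H_M\,,\qquad J_Nf=f(h_N)\,|0\rangle\,.
\end{equation}
A spin network is a polynomial in the holonomies, so its image is a finite superposition of membrane states.

\medskip
(IV) {\it For every graph $\Gamma$ and every flux $k\ge1$ the following hold.

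{\rm (a)} At every smooth point $(\rho,\sigma)$ of the phase space, invariant or not, $h_N$ converges to the holonomy of $A$, and $X_N$ converges to the transported flux $\int_0^1du\,\Ad(h(u))\int_{\Delta_u}\tilde E$.

{\rm (b)} For $N\geq3$ and all $f,f'\in\mathcal H_\Gamma$,
\begin{multline}\label{iso}
\big|\langle J_Nf|J_Nf'\rangle-\langle f|f'\rangle\big|\\
\le\big[(1+18\cdot8^{-N})^L-1\big]\,\|f\|\,\|f'\|\,.
\end{multline}

{\rm (c)} Let $\mathcal O$ be a polynomial in the holonomies and fluxes of $\Gamma$, in any ordering, and let $\mathcal O_N$ be the same polynomial in $h_N$ and $X_N$. For every finite combination $f$ of spin networks, gauge invariant or not,
\begin{equation}\label{inter}
\|\mathcal O_NJ_Nf-J_N\mathcal Of\|\le c(\mathcal O,f)\,N^{-1/2}.
\end{equation}
The left-hand side vanishes if $\mathcal O$ contains no flux.}
\medskip

We give the proof first for one edge. For (a), which is a Lie--Trotter limit, define the continuous functions
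$$A^i(u,y)=\frac2k\int_{\mathbb D_iy}\iota_{\dot\gamma(u)}\rho\,.$$
Averaging over $y$ replaces $\rho$ by $\bar\rho$. Since $\int_{\mathbb D_iy}\hat\theta^j=4\pi\delta^j_i$, the Haar average of $A^i(u,y)$ is $A^i(\dot\gamma(u))$. Also $a_s=A^i(r/N,y_r)/N+O(N^{-2})$.

Let $M_N(u)=3Na_s\tau_i$ for $s-1<3Nu<s$. The solution of $\dot g=gM_N$ with $g(0)=1$ interpolates the $g_s$. The functions $M_N$ are uniformly bounded. Moreover $\int_0^uM_N\to\int_0^uA(\dot\gamma)$ for each $u$, as one sees by cutting $[0,u]$ into short fixed intervals and using equidistribution on each. The solutions are thus uniformly Lipschitz, and any uniform limit of them solves $h(u)=1+\int_0^uhA(\dot\gamma)$. By the Arzel\`a--Ascoli theorem and uniqueness, they converge uniformly to $h(u)$. Consequently $w_s-\Ad(h(r/N))\tau_i\to0$ uniformly in $s$, and \eqref{XN} converges to the stated integral.

For (b) and (c) we identify the relevant subspace of $\mathcal H_M$. The membrane $S_s$ consists of a cylinder over $\gamma_r$ and two vertical caps, on which every $\zeta_{r'}$ vanishes. Therefore
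\begin{equation}\label{dual}
\int_{S_{s}}\kappa\,\theta^{i'}\zeta_{r'}=\kappa\,\frac{4\pi}{k}\,\delta_{ss'}=\frac12\,\delta_{ss'}\,.
\end{equation}
It follows that the $S_s$ are linearly independent. By \eqref{rep}, the states $|\sum_sn_sS_s\rangle$ with $n_s\in\mathbb Z$ can be identified with the Fourier modes $\exp(\frac i2\sum_s n_sa_s)$ on the torus $(\mathbb R/4\pi\mathbb Z)^{3N}$. Under this identification $\Pi_s=-i\partial_s$, with $\partial_s=\partial/\partial a_s$. In the vacuum the $a_s$ are independent and uniformly distributed, and we denote the corresponding mean by $\langle\,\cdot\,\rangle$.

Thus $h_N$ is the end point of a random walk on $SU(2)$. Convergence of such walks to Haar measure is a classical subject \cite{KI}, and here the rate can be computed. In the representation of spin $j$, the mean of $U_s$ is the projector onto zero weight along the axis $i$. It vanishes for half-integer $j$ and has rank one for integer $j$. Zero-weight vectors along orthogonal axes have overlap of modulus $|P_j(0)|$, where $P_j$ is the Legendre polynomial. Hence $\langle D^j(h_N)\rangle$ vanishes unless $j=2n$ is an even integer. In that case it has rank one and norm $c_n^{3N-1}$, with
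$$c_n=4^{-n}\binom{2n}{n}\le(3n+1)^{-1/2}.$$
The inequality follows by induction from $c_{n+1}/c_n=(2n+1)/(2n+2)$.

By the Peter--Weyl theorem, the law of $h_N$ for $N\geq3$ has a continuous density $\varpi_N$ with respect to Haar measure. Using $2c_n\le1$ and $3N-1\geq8$,
\begin{align}
\sup|\varpi_N-1|&\le\sum_{n\ge1}(4n+1)\,c_n^{3N-1}\nonumber\\
&\le2^{1-3N}\sum_{n\ge1}\frac{256\,(4n+1)}{(3n+1)^4}<18\cdot8^{-N}.\label{dens}
\end{align}
In the last sum the first term is $5$, and the others add up to at most $\frac{1024}{3}\int_1^\infty(3x+1)^{-3}dx<4$. Since $\langle J_Nf|J_Nf'\rangle=\int\bar ff'\varpi_N\,dh$, this proves (b) for one edge. The rate is sharp, because the $j=2$ coefficient alone gives $\sup|\varpi_N-1|\geq2\cdot8^{-N}$.

For (c), holonomies are intertwined exactly by the definition \eqref{J}. For the fluxes, $\partial_sg_t=w_sg_t$ whenever $t\ge s$, which gives
\begin{equation}\label{XJ}
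X_N^jJ_Nf-J_NX^jf=K_{jl}\,J_NX^lf\,,
\end{equation}
where
$$K=\frac1N\sum_{s=1}^{3N}q_s\,,\qquad q_s=w_sw_s^T-\tfrac13\,.$$
Given $a_1,\dots,a_{s-1}$, the vector $w_{s+1}$ is uniformly distributed on the circle orthogonal to $w_s$, as in a freely rotating polymer chain. The conditional mean of $q_{s+1}$ is then $\frac12(1-w_sw_s^T)-\frac13=-\frac12q_s$. Since $\tr\,q_s^2=\frac23$, iteration gives $\langle\tr\,q_sq_t\rangle=\frac23(-\frac12)^{|s-t|}$. When this is summed over $s,t$ in an interval $I$, the off-diagonal terms form an alternating series with decreasing terms and negative first term. Hence
\begin{equation}\label{var}
\Big\langle\tr\Big(\frac1N\sum_{t\in I}q_t\Big)^2\Big\rangle\le\frac{2|I|}{3N^2}\le\frac2N\,.
\end{equation}
This proves \eqref{inter} for a single flux.

Products of fluxes also involve derivatives of $K$. Let $s_1\le\dots\le s_n$, and let $\mathcal L_sq=[w_s^\times,q]$, where $w_s^\times$ is the matrix of the cross product with $w_s$. Because $w_s$ does not depend on $a_t$ for $t\geq s$,
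\begin{equation}\label{derK}
\partial_{s_1}\cdots\partial_{s_n}K=\mathcal L_{s_1}\cdots\mathcal L_{s_n}\,\frac1N\sum_{t>s_n}q_t\,.
\end{equation}
Each $\mathcal L_s$ has norm at most $2$. By \eqref{var}, the $L^2$ norm of \eqref{derK} is at most $2^n\sqrt{2/N}$, whatever the indices.

Now let $\|v\|_n$ be the largest $L^2$ norm among the partial derivatives of $v$ of order at most $n$. The partial derivatives of $w_s$, and of any fixed polynomial in $h_N$, are bounded pointwise at each order, uniformly in $N$ and in the indices. The Leibniz rule therefore gives three estimates, with constants independent of $N$. Multiplication by an entry of $h_N$ is bounded in $\|\cdot\|_n$. Next, $\|X_N^jv\|_n\le{\rm const}\,\|v\|_{n+1}$, since the $3N$ terms of \eqref{XN} have weight $1/N$. Lastly, the right-hand side of \eqref{XJ} is $O(N^{-1/2})$ in every $\|\cdot\|_n$.

We can now move $J_N$ through a monomial one factor at a time. Each flux produces one error \eqref{XJ}, and the remaining factors map it to a vector of $L^2$ norm $O(N^{-1/2})$. This proves (c) for one edge.

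The extension to a network is direct. Each spindle meets only its own edge, so \eqref{dual} also holds between different edges, and the torus is a product over edges. The density becomes $\prod_\gamma\varpi_N(h_\gamma)$, and \eqref{dens} gives \eqref{iso}. The proofs of (a) and (c) apply edge by edge. This completes the proof of (IV).\\

Several consequences follow. The operator $J_N^\dagger J_N$ is multiplication by the positive function $\prod_\gamma\varpi_N$. Hence $J_N(J_N^\dagger J_N)^{-1/2}$ is an exact unitary map from $\mathcal H_\Gamma$ onto a subspace of $\mathcal H_M$, and it intertwines all the holonomies. Any two cylindrical functions live on a common graph, so \eqref{iso} recovers the Ashtekar--Lewandowski scalar product on the whole kinematical space of LQG. The limit does not depend on the graph or on the auxiliary choices. A diffeomorphism of $\Sigma$ carries the construction for $\Gamma$ exactly into the one for its image.

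By (c), the total flux at a vertex annihilates the image of a gauge-invariant spin network, up to $O(N^{-1/2})$. To the same accuracy, $X^j_NX^j_N$ takes the value $\ell^4j(j+1)$ on an edge of spin $j$. The area spectrum of LQG thus arises from the commuting fluxes $\Pi_s$, whose own spectrum is equally spaced.

The same statement covers Thiemann's regularized scalar constraint \cite{QSD}, once $\Gamma$ is enlarged to contain the loops that it attaches. This operator is a finite sum of products of holonomies and of functions of the fluxes. Fluxes preserve the spins, so on a given $f$ these functions act on finite-dimensional spaces and can be replaced by polynomials. By \eqref{us} and \eqref{inter}, the constraint acts, up to $O(N^{-1/2})$, as a finite sum of membrane creations and annihilations weighted by fluxes. This makes precise the picture of nucleations and decays proposed in Refs.~\cite{AM1,AM2}. By (II), the operator so represented quantizes a constraint different from Hitchin's.

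The error in \eqref{iso} cannot be removed by a better finite superposition. Suppose that $h$ were an $SU(2)$-valued matrix of finite sums of operators $T[S]$, with $f\mapsto f(h)|0\rangle$ isometric. The Haar moments would give $\langle0|(h_{11}^\dagger h_{11})^n|0\rangle=1/(n+1)$ for all $n$. By \eqref{rep}, these numbers lie in the ring generated by the finitely many coefficients of $h_{11}$ and their conjugates. Every prime would then be invertible in that ring. This is impossible, because the quotient of a finitely generated ring by a maximal ideal is a finite field.

To conclude, the ${\bf H}$-duality holds between the kinematical structures of the two theories, on $\Sigma\times SU(2)$ with non-zero flux. One family of membrane functions converges classically to the holonomies and fluxes of an Ashtekar--Barbero pair, and in Smolin's representation it reproduces their LQG scalar product and operator algebra. The Haar measure is not assumed, and comes out of the orthonormality of the membrane states. The duality embeds LQG in a larger theory, which also contains a scalar and the Kaluza--Klein modes. What converges are scalar products and matrix elements, and we do not claim that the vectors $J_Nf$ do. We have not constructed a map between the physical Hilbert spaces or between spinfoam amplitudes, nor an extension to eleven-dimensional M-theory. Statement (II) shows that, in the present variables, the invariant sector evolves according to \eqref{C} rather than Einstein's equations. A duality with Einstein dynamics would require a different sector or a different canonical identification.

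\end{document}
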